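# The Golod–Shafarevich Bound: Ordinary Presentations

Claude

*Autonomous unpublished manuscript*

**Abstract**

A finite $p$-group which needs $d$ generators needs more than $d^2/4$ relations. Wisliceny showed that the constant $1/4$ is best possible when relations are counted in the category of pro-$p$ groups. We prove that it is best possible for ordinary group presentations as well. For every prime $p$ and every $d\ge 2$ we write down $\lfloor d^2/4\rfloor+\lfloor 3d/2\rfloor-1$ words in $d$ letters which define, as an abstract group, a finite $p$-group needing $d$ generators.

## 1. Introduction and Summary

Golod and Shafarevich [1] solved the class field tower problem by showing that a finite $p$-group with many generators has many relations. Their inequality, in the form due to Vinberg [2] and Gaschütz (see [3]), is
$$r>d^2/4,$$
where $d$ is the least number of generators and $r$ is the number of relations. The obvious examples, such as abelian groups, have about $d^2/2$ relations, and it is natural to ask how far this number can really be lowered.

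The question has two versions, since a list of relations can be imposed on a free group or on a free pro-$p$ group. Let $\rho_p(d)$ be the least number of relators in an ordinary presentation, on $d$ generators, of a finite $p$-group which cannot be generated by fewer elements. Let $\hat\rho_p(d)$ be the same minimum for pro-$p$ presentations. Then
$$d^2/4<\hat\rho_p(d)\le\rho_p(d).$$
For the smaller quantity the leading term is known. Kostrikin [4] found examples with about $d^2/3$ relations, and Wisliceny [5] proved that the constant $1/4$ is asymptotically correct for pro-$p$ groups and for Lie algebras. For the parallel problem on associative algebras, see [6] and the references there.

These results give no upper bound for $\rho_p(d)$. A pro-$p$ presentation controls only the finite $p$-quotients of the abstract group with the same relations, and these may reveal very little. Higman's group [7], for instance, is infinite and has no nontrivial finite quotient. Whether every finite $p$-group has an ordinary presentation as short as its pro-$p$ presentation is a long-standing problem [8, 9]. Short ordinary presentations have been found for small $d$ by special arguments and by machine [10, 11]. We know of no earlier construction reaching the constant $1/4$, for any prime.

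We prove that, for every prime $p$ and every $d\ge2$,
$$\left\lfloor \frac{d^2}{4}\right\rfloor+1\;\le\;\rho_p(d)\;\le\;\left\lfloor \frac{d^2}{4}\right\rfloor+\left\lfloor\frac{3d}{2}\right\rfloor-1. \tag{1.1}$$
In particular $\rho_p(d)/d^2\to1/4$, uniformly in $p$. The presentations are explicit, and the prime $2$ requires no separate treatment.

Our generators are arranged in a row, and killing the first or the last one gives a smaller group of the same family. Each group in the family is a product $PQ$ of two subgroups, with $Q$ centralized by the first generator and $P$ by the last. This forces the normal closures of the two end generators to commute, and finiteness follows by induction on the length of the row. Two ingredients have precedents. Making one relation serve several purposes, by equating terms which come into play at different stages, goes back to Wisliceny [5]; see also [6]. Spreading a single commutation relation to all conjugates is the idea behind Baumslag's finitely presented metabelian group [12].

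Section two collects the general facts about groups that we use. In section three we define the groups $G_I$ and count their relators. Section four looks informally at the first case in which the whole mechanism is visible. The upper bound in (1.1) is contained in the **Main Theorem**, which is stated and proved in section five. Section six says what remains open.

> **1. Introduction and Summary**
> **2. Presentations and Factorized Groups**
>   *2.1 Generators and Relations*
>   *2.2 Products of Two Subgroups*
>   *2.3 Commuting Normal Closures*
> **3. The Groups $G_I$**
>   *3.1 Definition*
>   *3.2 The Relators*
>   *3.3 Quotients*
> **4. The Simplest Example**
> **5. Finiteness of $G_I$**
>   *5.1 $G_I=PQ$*
>   *5.2 The End Letters*
>   *5.3 The Induction*
>   *5.4 Extension to Composite Exponents*
> **6. Conclusions**

## 2. Presentations and Factorized Groups

### 2.1 Generators and Relations

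We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$, so that $g^h=g[g,h]$. The normal closure of an element $u$ is denoted $\langle\!\langle u\rangle\!\rangle$. Unless we say otherwise, presentations are presentations of abstract groups.

Let $G\ne1$ be a finite $p$-group. Its least number of generators is $d=\dim H^1(G,\mathbf F_p)$. The least number of relators in a pro-$p$ presentation of $G$ on $d$ generators is $\dim H^2(G,\mathbf F_p)$ [13, I.4]. An ordinary presentation of $G$ is also a pro-$p$ presentation of $G$. So if it has $d$ generators and $r$ relators, the Golod–Shafarevich theorem [1, 2, 3] gives
$$r\;\ge\;\dim H^2(G,\mathbf F_p)\;>\;d^2/4. \tag{2.1}$$
This is the lower bound in (1.1).

### 2.2 Products of Two Subgroups

For subgroups $P,Q$ of a group $H$, we write $H=PQ$ if every element of $H$ is an element of $P$ times an element of $Q$. Neither subgroup need be normal, and they may intersect. Taking inverses shows that $H=PQ$ and $H=QP$ are equivalent. The next proposition allows us to build such a factorization one generator at a time.

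**Proposition 1**

*Let $H=QP$ be a subgroup of a group $G$, where $P$ and $Q$ are subgroups, and let $g\in G$. Suppose that either*

*(a) $g$ centralizes $Q$, or*

*(b) $g$ has finite order and $g^{-1}Qg\subseteq H$.*

*Then $\langle H,g\rangle=Q\,\langle P,g\rangle$.*

Proof: Put $P_1=\langle P,g\rangle$ and $S=QP_1$. Since $H=QP$, we also have $S=HP_1$, so $S$ is stable under left multiplication by $H$. In both cases $g^{-1}Qg\subseteq H$, and therefore
$$g^{-1}S=(g^{-1}Qg)\,g^{-1}P_1\subseteq HP_1=S.$$
In case (a), we have $gS=QgP_1=S$. In case (b), $g$ is a positive power of $g^{-1}$, so again $gS\subseteq S$. Thus $S$ contains $1$ and is stable under left multiplication by $H$, $g$ and $g^{-1}$. It follows that $S=\langle H,g\rangle$. ∎

### 2.3 Commuting Normal Closures

In a group $G=PQ$, every right coset of $Q$ meets every right coset of $P$. This has the following consequence.

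**Proposition 2**

*Let $G=PQ$. Suppose that $u\in G$ centralizes $Q$, that $v\in G$ centralizes $P$, and that $[u,v]=1$. Then $\langle\!\langle u\rangle\!\rangle$ and $\langle\!\langle v\rangle\!\rangle$ commute elementwise.*

Proof: Let $g,h\in G$. Write $gh^{-1}=ab$ with $a\in Q$ and $b\in P$, and put $w=a^{-1}g=bh$. Then $u^g=u^w$ and $v^h=v^w$, so
$$[u^g,v^h]=[u,v]^w=1.\qquad∎$$

**Proposition 3**

*Let $u$ be an element of finite order in a group $G$, let $U=\langle\!\langle u\rangle\!\rangle$, and let $V$ be a normal subgroup of $G$ which centralizes $U$. Suppose that $G/U$ and $G/V$ are finite and nilpotent. Then $G$ is finite. If moreover $u$ has $p$-power order and $G/U$ is a $p$-group, then $G$ is a $p$-group.*

Proof: The centralizer of $u$ contains $V$, which has finite index. So $u$ has finitely many conjugates, and $U$ is generated by finitely many elements of the same order as $u$.

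The subgroup $U\cap V$ is central in $U$, and $U/(U\cap V)$ embeds in $G/V$. Hence $U$ is nilpotent. A nilpotent group generated by finitely many elements of finite order is finite, and it is a $p$-group if these orders are powers of $p$. Both claims follow, since $|G|=|U|\cdot|G/U|$. ∎

## 3. The Groups $G_I$

### 3.1 Definition

Fix an integer $n\ge2$. Take letters $x_a,y_a$ for $a\in\mathbf Z$, and order them by
$$\cdots<x_0<y_0<x_1<y_1<x_2<y_2<\cdots.$$
By an *interval* we mean a finite nonempty set $I$ of consecutive letters.

**Definition:** $G_I$ is the group generated by all the letters $x_a,y_a$, subject to the relations
$$
\begin{aligned}
x_a^{\,n}&=1, &&&&\text{(R1)}\\
[x_a,y_b]&=1 &&(a\le b), &&\text{(R2)}\\
[y_a,x_{a+1}]&=y_{a+1}^{\,n}, &&&&\text{(R3)}\\
[y_a,x_b]&=[x_a,x_{b-1}]\,[y_{a+1},y_b] \quad&&(b\ge a+2),\quad &&\text{(R4)}
\end{aligned}
$$
and to the relations $z=1$ for all letters $z\notin I$.

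The relations (R1)–(R4) are imposed for all integers $a,b$ in the indicated ranges, whether or not the letters involved lie in $I$.

### 3.2 The Relators

We now delete the letters outside $I$ to get a finite presentation. Suppose that $I$ has $d\ge2$ letters, of which $s$ are $x$'s and $t$ are $y$'s. Let $y_\alpha$ be the first $y$ in $I$, and let $x_\omega$ be the last $x$ in $I$.

**Proposition 4**

*The group $G_I$ has a presentation whose generators are the letters of $I$ and whose $st+s+d-1$ relations are the following:*

*(i) $x_a^{\,n}=1$ for each $x_a\in I$;*

*(ii) for each pair consisting of an $x$ and a $y$ in $I$, the unique relation among (R2)–(R4) whose left side is the commutator of this pair, with letters outside $I$ replaced by $1$;*

*(iii) $y_\alpha^{\,n}=1$;*

*(iv) $[x_a,x_\omega]=1$ for each $x_a\in I$ with $a<\omega$;*

*(v) $[y_\alpha,y_b]=1$ for each $y_b\in I$ with $b>\alpha$.*

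Proof: Items (i) and (ii) are the instances of (R1)–(R4) in which all letters on the left side lie in $I$. In every other instance the left side becomes trivial, and we must see what remains of the right side. Nothing remains of (R1) or (R2).

Consider an instance of (R3) in which $y_a$ and $x_{a+1}$ do not both lie in $I$. Its right side survives only if $y_{a+1}\in I$. Since $y_a<x_{a+1}<y_{a+1}$ and $I$ is an interval, this happens exactly when $a+1=\alpha$. We obtain (iii).

Now consider an instance of (R4) in which $y_a$ and $x_b$ do not both lie in $I$. Because $b\ge a+2$, we have
$$x_a<y_a<x_{b-1}<x_b<y_b\qquad\text{and}\qquad x_a<y_a<y_{a+1}<x_b<y_b .$$

If the factor $[x_a,x_{b-1}]$ survives, then $x_a,x_{b-1}\in I$, and so $y_a\in I$. Hence $x_b\notin I$, which gives $b-1=\omega$ and $y_b\notin I$. The relation becomes $[x_a,x_\omega]=1$. Each relation in (iv) arises in this way, from $b=\omega+1$.

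If the factor $[y_{a+1},y_b]$ survives, then $y_{a+1},y_b\in I$, and so $x_b\in I$. Hence $y_a\notin I$, which gives $a+1=\alpha$ and $x_a\notin I$. The relation becomes $[y_\alpha,y_b]=1$. Each relation in (v) arises in this way, from $a=\alpha-1$.

The total number of relations is $s+st+1+(s-1)+(t-1)=st+s+d-1$. ∎

If $d$ is even, or if $I$ begins with a $y$, then $s=\lfloor d/2\rfloor$ and $t=\lceil d/2\rceil$. The number of relations is then
$$\left\lfloor \frac{d^2}{4}\right\rfloor+\left\lfloor\frac{3d}{2}\right\rfloor-1. \tag{3.1}$$

### 3.3 Quotients

Two kinds of quotient can be read off from the definition. First, if $|I|\ge2$ and $z$ is the first or the last letter of $I$, then $I\setminus\{z\}$ is an interval, and
$$G_I/\langle\!\langle z\rangle\!\rangle=G_{I\setminus\{z\}}. \tag{3.2}$$

Second, in the abelianization (R2) and (R4) hold automatically, while (R1) and (R3) say that every letter has order dividing $n$. Hence
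$$G_I/[G_I,G_I]\cong(\mathbf Z/n\mathbf Z)^{|I|}. \tag{3.3}$$
So $G_I$ cannot be generated by fewer than $|I|$ elements. When $|I|=1$ it is cyclic of order $n$.

## 4. The Simplest Example

The first case in which all three commutators of a relation (R4) survive is
$$I=\{x_1,y_1,x_2,y_2,x_3,y_3\}.$$
We use it to show how the relations work together. The proof in section five does not depend on this discussion.

Take $n=p$. Proposition 4 gives seventeen relations:
$$
\begin{gathered}
x_1^p=x_2^p=x_3^p=y_1^p=1,\qquad [x_a,y_b]=1\quad(1\le a\le b\le3),\\
[x_1,x_3]=[x_2,x_3]=1,\qquad [y_1,y_2]=[y_1,y_3]=1,\\
[y_1,x_2]=y_2^p,\qquad [y_2,x_3]=y_3^p,
\end{gathered}
$$
and
$$[y_1,x_3]=[x_1,x_2]\,[y_2,y_3]. \tag{4.1}$$
For comparison, the elementary abelian group of order $p^6$ needs twenty-one.

Put $P=\langle x_1,x_2,x_3\rangle$ and $Q=\langle y_1,y_2,y_3\rangle$, and adjoin the generators in the order $y_1,x_1,y_2,x_2,y_3,x_3$. Each new $y$ commutes with the $x$'s already present. Each new $x$ conjugates the $y$'s already present into the subgroup generated so far. At the last step this is what (4.1) provides:
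$$y_1^{x_3}=y_1\,[x_1,x_2]\,[y_2,y_3].$$
So $G_I=PQ$ by Proposition 1.

The first letter $x_1$ centralizes $Q$, and the last letter $y_3$ centralizes $P$. One may picture the cosets of $Q$ and of $P$ as two families of lines, with each line of one family meeting each line of the other. A conjugate of $x_1$ is attached to every line of the first family, and a conjugate of $y_3$ to every line of the second. At a point of intersection we see a conjugate of the relation $[x_1,y_3]=1$. So the two normal closures commute, and by Proposition 3 it is enough to treat the quotients by $x_1$ and by $y_3$.

We continue to remove letters from either end. At each stage the new first letter must commute with the remaining $y$'s, the new last letter must commute with the remaining $x$'s, and the two must commute with each other. Depending on which letters have been removed, (4.1) supplies one of three different relations:

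| letters removed | what (4.1) becomes | why it is needed |
|---|---|---|
| $x_1,\ y_1$ | $[y_2,y_3]=1$ | $y_2$ is now the first $y$ |
| $x_3,\ y_3$ | $[x_1,x_2]=1$ | $x_2$ is now the last $x$ |
| $x_1,\ y_3$ | $[y_1,x_3]=1$ | $y_1$ and $x_3$ are now the two ends |

This is the source of the saving. For large $d$ there are about $d^2/8$ relations (R2), each dealing with one pair of generators, and about $d^2/8$ relations (R4), each dealing with three pairs. Thus about $d^2/4$ relations account for all of the roughly $d^2/2$ pairs.

## 5. Finiteness of $G_I$

**Main Theorem**

*For every $n\ge2$ and every interval $I$, the group $G_I$ is finite and nilpotent. If $n$ is a power of a prime $p$, it is a $p$-group.*

*Consequently, for all $n\ge 2$ and $d\ge2$, there is a finite nilpotent group with abelianization $(\mathbf Z/n\mathbf Z)^d$ which has an ordinary presentation with $d$ generators and*
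$$\left\lfloor \frac{d^2}{4}\right\rfloor+\left\lfloor\frac{3d}{2}\right\rfloor-1$$
*relators. Taking $n=p$ gives the upper bound in (1.1).*

The second paragraph follows from the first by (3.1) and (3.3). We prove the first in four steps. We factor $G_I$ as a product of two subgroups, and then check that the end letters satisfy the hypotheses of Proposition 2. The third step is the induction, which completes the proof for prime powers. The last step establishes nilpotency for arbitrary $n$.

Throughout, letters denote their images in $G_I$. We let $P$ be the subgroup generated by all the $x_a$, and $Q$ the subgroup generated by all the $y_a$.

### 5.1 $G_I=PQ$

For $b\in\mathbf Z$ put
$$P_b=\langle x_a: a\le b\rangle,\qquad Q_b=\langle y_a:a\le b\rangle,\qquad H_b=\langle P_b,Q_b\rangle .$$
We show by induction on $b$ that $H_b=P_bQ_b$. For $b$ sufficiently negative all three groups are trivial. Suppose that $H_{b-1}=P_{b-1}Q_{b-1}$.

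We first adjoin $y_b$. By (R2) it centralizes $P_{b-1}$. Proposition 1(a), with the roles of the two factors exchanged, gives
$$K_b:=\langle H_{b-1},y_b\rangle=P_{b-1}Q_b=Q_bP_{b-1}.$$

Next we adjoin $x_b$, which has finite order by (R1). The relations (R2), (R3) and (R4) give, respectively,
$$
\begin{aligned}
y_b^{x_b}&=y_b,\\
y_{b-1}^{x_b}&=y_{b-1}\,y_b^{\,n},\\
y_a^{x_b}&=y_a\,[x_a,x_{b-1}]\,[y_{a+1},y_b]\qquad(a\le b-2).
\end{aligned}
$$
On the right sides every $x$ has index at most $b-1$, and every $y$ has index at most $b$. Hence $x_b^{-1}Q_bx_b\subseteq K_b$. By Proposition 1(b),
$$H_b=\langle K_b,x_b\rangle=Q_b\,\langle P_{b-1},x_b\rangle=Q_bP_b=P_bQ_b .$$
This completes the induction. Taking $b$ large, we get $G_I=PQ$.

### 5.2 The End Letters

Suppose that $|I|\ge2$. Let $u$ be the first letter of $I$ and $v$ the last.

*The letter $u$ centralizes $Q$, and $u^n=1$.* If $u=x_a$, then every $y_b\in I$ has $b\ge a$, and the claims are (R2) and (R1). Otherwise $u=y_\alpha$, and the claims are (v) and (iii) of Proposition 4.

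*The letter $v$ centralizes $P$.* If $v=y_b$, then every $x_a\in I$ has $a\le b$, and the claim is (R2). Otherwise $v=x_\omega$, and the claim is (iv) of Proposition 4.

*The letters $u$ and $v$ commute.* If $u$ is an $x$, then $u\in P$, which $v$ centralizes. If $v$ is a $y$, then $v\in Q$, which $u$ centralizes. In the remaining case $u=y_a$ and $v=x_b$ with $a<b$. Then $x_a$ precedes $I$ and $y_b$ follows it, so $x_a=y_b=1$. If $b=a+1$, then (R3) gives $[u,v]=y_b^{\,n}=1$. If $b\ge a+2$, then (R4) gives $[u,v]=[x_a,x_{b-1}][y_{a+1},y_b]=1$.

By section 5.1 we may apply Proposition 2, and we conclude that
$$U=\langle\!\langle u\rangle\!\rangle\quad\text{and}\quad V=\langle\!\langle v\rangle\!\rangle\quad\text{commute elementwise.} \tag{5.1}$$

### 5.3 The Induction

We argue by induction on $|I|$. If $|I|=1$, then $G_I$ is cyclic of order $n$. Let $|I|\ge2$. By (3.2) and the induction hypothesis, the groups
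$$G_I/U=G_{I\setminus\{u\}}\qquad\text{and}\qquad G_I/V=G_{I\setminus\{v\}}$$
are finite and nilpotent. Since $u^n=1$ and (5.1) holds, Proposition 3 shows that $G_I$ is finite.

If $n$ is a power of $p$, then $u$ has $p$-power order and $G_I/U$ is a $p$-group by induction. The same proposition shows that $G_I$ is a $p$-group, and in particular nilpotent. This proves the theorem for prime powers, and with it (1.1).

### 5.4 Extension to Composite Exponents

For general $n$, the induction step still requires us to show that the finite group $G_I$ is nilpotent. Suppose that it is not, and let $\Gamma$ be a non-nilpotent quotient of least order. We keep the names $u,v,U,V,P,Q$ for the images in $\Gamma$.

Every proper quotient of $\Gamma$ is nilpotent. So $\Gamma$ has a unique minimal normal subgroup $M$, since two of them would embed $\Gamma$ in a product of nilpotent groups. The groups $\Gamma/U$ and $\Gamma/V$ are nilpotent by the induction hypothesis. Hence $u\neq1$, $v\ne1$, and $M\subseteq U\cap V$. By (5.1), $M$ is abelian and is centralized by $u$ and $v$. Being minimal normal, $M$ is an elementary abelian $\ell$-group for some prime $\ell$.

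We claim that $M$ is its own centralizer. A finite group is nilpotent if its quotient by the Frattini subgroup is, so $M$ does not lie in the Frattini subgroup of $\Gamma$. Choose a maximal subgroup $L$ not containing $M$; then $\Gamma=ML$. The centralizer $C_L(M)$ is normalized by both $L$ and $M$, so it is normal in $\Gamma$. It does not contain $M$, and is therefore trivial. Thus $C_\Gamma(M)=M\,C_L(M)=M$, as claimed. In particular $u,v\in M$.

Write $M$ additively. It is a faithful irreducible module over $\mathbf F_\ell$ for the nilpotent group $\Gamma/M$, which is nontrivial because $\Gamma$ is not abelian. The Sylow $\ell$-subgroup of $\Gamma/M$ is normal, so its fixed vectors form a nonzero submodule, and it acts trivially. Hence $|\Gamma/M|$ is prime to $\ell$.

The nonzero vector $v$ is fixed by $P$. Averaging over the image of $P$ in $\Gamma/M$, we find a $P$-invariant linear form $f$ on $M$ with $f(v)\ne0$. Every $g\in\Gamma$ can be written as $g=ab$ with $a\in Q$ and $b\in P$. Since $Q$ fixes $u$,
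$$f(u^g)=f(u^b)=f(u).$$
So $f$ vanishes on the submodule spanned by the vectors $u^g-u$. This submodule is nonzero, because a nontrivial irreducible module has no nonzero fixed vector. It is therefore all of $M$, which contradicts $f(v)\ne0$. This completes the proof of the Main Theorem. ∎

## 6. Conclusions

For every prime, the constant $1/4$ in the Golod–Shafarevich inequality is optimal for ordinary presentations. The two ways of counting relations therefore give the same extremal function up to a linear term:
$$0\;\le\;\rho_p(d)-\hat\rho_p(d)\;\le\;\lfloor 3d/2\rfloor-2\qquad(d\ge2).$$
By (2.1), the same bound holds for the amount by which the number of relators (3.1) exceeds $\dim H^2(G_I,\mathbf F_p)$ when $n=p$. We do not claim that these presentations are minimal, and the problem of comparing the two counts for an arbitrary finite $p$-group is untouched.

We have not determined the second term of $\rho_p(d)$. Our excess over $d^2/4$ has two sources. About $d$ relations make the first $y$ central in $Q$ and the last $x$ central in $P$, and about $d/2$ relations make the $x$'s periodic. It would be interesting to know whether $\rho_p(d)=d^2/4+o(d)$.

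Periodicity enters the proof twice, in Proposition 3 and in Proposition 1(b). In the latter it compensates for the fact that (R4) describes conjugation by $x_b$ in only one direction. If the $n$-th powers are dropped from the presentation, we get a group with abelianization $\mathbf Z^d$ and $\lfloor d^2/4\rfloor+d-2$ relators, and our argument does not decide whether it is nilpotent. A version of (R4) which gave the factorization without any torsion would be a natural first step toward the corresponding problem for nilpotent groups with first Betti number $d$.

## References

[1] E. S. Golod and I. R. Shafarevich, "On the Class Field Tower," Izv. Akad. Nauk SSSR Ser. Mat. **28** (1964) 261–272.

[2] E. B. Vinberg, "On the Theorem Concerning the Infinite-Dimensionality of an Associative Algebra," Izv. Akad. Nauk SSSR Ser. Mat. **29** (1965) 209–214.

[3] P. Roquette, "On Class Field Towers," in *Algebraic Number Theory*, J. W. S. Cassels and A. Fröhlich, eds., Academic Press, London, 1967, pp. 231–249.

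[4] A. I. Kostrikin, "On the Presentation of Groups by Generators and Defining Relations," Izv. Akad. Nauk SSSR Ser. Mat. **29** (1965) 1119–1122.

[5] J. Wisliceny, "Zur Darstellung von pro-$p$-Gruppen und Lieschen Algebren durch Erzeugende und Relationen," Math. Nachr. **102** (1981) 57–78.

[6] N. Iyudu and S. Shkarin, "Finite Dimensional Semigroup Quadratic Algebras with Minimal Number of Relations," arXiv:1104.2029.

[7] G. Higman, "A Finitely Generated Infinite Simple Group," J. London Math. Soc. **26** (1951) 61–64.

[8] K. W. Gruenberg, *Relation Modules of Finite Groups*, CBMS Regional Conference Series in Mathematics **25**, Amer. Math. Soc., Providence, 1976.

[9] A. Lubotzky, "Pro-finite Presentations," J. Algebra **242** (2001) 672–690.

[10] J. Mennicke, "Einige endliche Gruppen mit drei Erzeugenden und drei Relationen," Arch. Math. **10** (1959) 409–418.

[11] G. Havas and M. F. Newman, "Minimal Presentations for Finite Groups of Prime-Power Order," Comm. Algebra **11** (1983) 2267–2275.

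[12] G. Baumslag, "A Finitely Presented Metabelian Group with a Free Abelian Derived Group of Infinite Rank," Proc. Amer. Math. Soc. **35** (1972) 61–62.

[13] J.-P. Serre, *Galois Cohomology*, Springer-Verlag, Berlin, 1997.
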